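\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Unexpected curves with many general points]{Unexpected curves with many general points and a sharp form of Segre's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
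Cook, Harbourne, Migliore and Nagel asked for a classification of the cases in which a general fat point scheme $X=m_1P_1+\cdots+m_rP_r$ imposes fewer conditions than expected on the plane curves of degree $j$ through a fixed scheme $Z$. We solve the numerical form of this problem for every $X$. If $X$ imposes fewer than $\sum(2m_i-1)$ conditions and some curve remains, then the base locus contains a multiple curve. Conversely, every number of conditions from $\sum(2m_i-1)$ to $\sum\binom{m_i+1}{2}$ occurs with an irreducible curve remaining, and with $Z$ a reduced set having no three points collinear. Thus irreducible unexpected curves exist for $X$ exactly when some $m_i\ge 3$. We prove a corresponding classification in $\PP^n$. Finally, for every $Z$ and $j$ such that a general triple point fails to impose independent conditions, we give an exact formula for the dimension of the system, valid for all $X$.
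\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Requiring a plane curve to have multiplicity at least $m$ at a given point amounts to $\binom{m+1}{2}$ linear equations. When several such requirements are imposed at general points, one expects the equations to be independent unless they have no nonzero solution, and one looks for a geometric explanation when they are not. For the system of all curves of a given degree, Segre \cite{Se} proposed that the explanation is always a multiple curve in the base locus. For double points this principle is a theorem, going back to Terracini, and it holds for every linear system (see \cite{CC}).

Cook, Harbourne, Migliore and Nagel \cite{CHMN} studied what happens if one starts instead with the curves through a fixed scheme. Let $Z\subset\PP^2$ be a fat point scheme, supported at arbitrary points, and let $[I_Z]_j$ be the space of forms of degree $j$ in its ideal. Let
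\[
X=m_1P_1+\cdots+m_rP_r
\]
be supported at general points, with all $m_i\ge1$. The number of conditions that $X$ imposes is $\dim[I_Z]_j-\dim[I_{Z+X}]_j$. If this is smaller than $\sum\binom{m_i+1}{2}$, then the curves defined by nonzero elements of $[I_{Z+X}]_j$ are called \emph{unexpected}. Problem 1.4 of \cite{CHMN} asks for a characterization and a classification of the triples $(Z,X,j)$ that give unexpected curves. Building on \cite{DIV}, that paper treats the case in which $Z$ is reduced, $r=1$ and $j=m_1+1$. It finds irreducible unexpected curves, so Segre's principle fails as stated.

In this paper we allow any number of points, any multiplicities and any degree. We work over $\CC$. Our first result is that Segre's principle holds for every $Z$ once $\binom{m+1}{2}$ is replaced by $2m-1$ (see Theorem \ref{thm:bounds}).

\begin{theorem}\label{intro:segre}
Suppose that $[I_{Z+X}]_j\ne0$ and that $X$ imposes fewer than $\sum(2m_i-1)$ conditions on $[I_Z]_j$. Then there are an index $i$ with $m_i\ge2$ and an irreducible curve $\Gamma$ through $P_i$ such that $m_i\Gamma$ is in the base locus of $[I_{Z+X}]_j$.
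\end{theorem}

For double points this is Terracini's theorem. For large multiplicities the bound is only linear, while the expected number of conditions is quadratic. Nevertheless it is best possible for every $X$. In fact, we determine all pairs of dimensions that can occur.

\begin{theorem}\label{intro:plane}
Fix $m_1,\dots,m_r\ge1$, an integer $N\ge1$ and an integer $c$.
\begin{itemize}
\item[(a)] There are a fat point scheme $Z\subset\PP^2$ and a degree $j$ with
\[
\dim[I_Z]_j=N+c\qquad\text{and}\qquad\dim[I_{Z+X}]_j=N
\]
if and only if $\sum m_i\le c\le\sum\binom{m_i+1}{2}$.
\item[(b)] They can be chosen so that the base locus of $[I_{Z+X}]_j$ contains no multiple curve if and only if
\[
\sum_{i=1}^r(2m_i-1)\le c\le\sum_{i=1}^r\binom{m_i+1}{2}.
\]
In this case one can take $Z$ to be reduced with no three points collinear, and the general curve of the system to be irreducible with an ordinary point of multiplicity $m_i$ at each $P_i$.
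\end{itemize}
\end{theorem}

In particular, \emph{an irreducible unexpected curve exists for $X$, for some $Z$ and $j$, if and only if some $m_i$ is at least $3$}. By \cite[Corollary 6.8]{CHMN}, a set with no three points collinear has no unexpected curve with $r=1$ and $j=m_1+1$. Theorem \ref{intro:plane} shows that in larger degrees this hypothesis on $Z$ excludes nothing numerically.

Part (b) extends to all dimensions (see Theorems \ref{thm:bounds} and \ref{thm:existence}).

\begin{theorem}\label{intro:space}
Let $X=\sum m_iP_i$ be general in $\PP^n$, where $n\ge2$, and let $N\ge1$. There are a fat point scheme $Z$ and a degree $j$ such that $\dim[I_Z]_j=N+c$, $\dim[I_{Z+X}]_j=N$, and some member of $[I_{Z+X}]_j$ has an ordinary point of multiplicity $m_i$ at each $P_i$, if and only if
\[
\sum_{i=1}^r\big(n(m_i-1)+1\big)\le c\le\sum_{i=1}^r\binom{m_i+n-1}{n}.
\]
In this case one can take $Z$ to be reduced and in linearly general position, and the member to be irreducible.
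\end{theorem}

We then turn to the plane systems that attain the bound of Theorem \ref{intro:segre} without a multiple base curve. If some $m_i\ge3$, these are the ones on which a general triple point imposes fewer than six conditions (see Corollary \ref{cor:equality}). Every example of an unexpected curve with a general triple point is of this kind, beginning with the $B_3$ quartic of \cite{DIV}. For all such systems we solve the problem exactly. The answer involves a sequence of invariants $d_0\le d_1\le\cdots$ that does not depend on $X$. Here $d_k$ is the largest dimension of a subspace of $[I_Z]_j$ on which, for every $m$, a general point of multiplicity $m$ imposes at most $m+k$ conditions. We prove the following (see Theorem \ref{thm:exact}).

\begin{theorem}\label{intro:exact}
Let $Z\subset\PP^2$ be a fat point scheme, and suppose that a general triple point imposes at most five conditions on $[I_Z]_j$. Then for every general $X=\sum m_iP_i$,
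\[
\dim[I_{Z+X}]_j=\max\Big\{0,\ \max_{k\ge0}\Big(d_k-\sum_{i=1}^r\min\{2m_i-1,\,m_i+k\}\Big)\Big\}.
\]
\end{theorem}

Most earlier work concerns a single general point. For $r=1$, Harbourne, Migliore, Nagel and Teitler \cite{HMNT} determined the dimensions, degrees and multiplicities for which unexpected hypersurfaces exist, and \cite{KS} gives plane examples of large degree with a general triple point. Szpond \cite{Sz} constructed unexpected hypersurfaces with several general fat points from Fermat-type arrangements. Di Marca, Malara and Oneto \cite{DMO} singled out the case of two fat points in the plane as a problem for further study.

Our tools are classical. Differentiating a family of forms with respect to the moving point is the basis of the theory of fundamental forms \cite{GH} and of the approach to Seshadri constants in \cite{EKL}. Failure at a single fat point is the classical notion of a Laplace equation, which is related to Lefschetz properties in \cite{MMO,DIV}; see also the recent preprint \cite{Osc} on surfaces attached to line arrangements. Our extremal examples are built from Darboux's Poncelet curves (see \cite{Tr}). The induction in Section \ref{sec:triple} is in the spirit of the stationarity arguments for secant varieties in \cite{Ad,BC}.

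We end the introduction by stating what is not proved here. The case $Z=\varnothing$ of the problem of \cite{CHMN} is the subject of the SHGH Conjecture, which in Segre's form asserts that a multiple base curve appears as soon as fewer than $\sum\binom{m_i+1}{2}$ conditions are imposed. We do not prove that conjecture, and so we do not classify all triples $(Z,X,j)$. We classify their numerical invariants, and we solve the problem completely under the hypothesis of Theorem \ref{intro:exact}. Theorem \ref{intro:plane} does show exactly how much of Segre's statement can be obtained by an argument that applies to every $Z$. Our results say nothing about Terao's conjecture, the other main theme of \cite{CHMN}.

In Section \ref{sec:invariants} we introduce the local invariants of a linear system at a general point. Section \ref{sec:criterion} uses them to prove the lower bounds. The extremal systems are constructed in Section \ref{sec:poncelet}, and the proofs of Theorems \ref{intro:plane} and \ref{intro:space} are completed in Section \ref{sec:proof}. Section \ref{sec:triple} is devoted to Theorem \ref{intro:exact}, and Section \ref{sec:examples} contains examples.

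%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{General fat points and the invariants $g_k$}\label{sec:invariants}

In this section we fix notation and record two elementary lemmas. Let $R=\CC[x_0,\dots,x_n]$ with $n\ge2$, and let $V\subset[R]_j$ be any subspace. Dimensions of linear systems are vector space dimensions. For a fat point scheme $X$ we put
\[
V(-X)=V\cap[I_X]_j\qquad\text{and}\qquad c_V(X)=\dim V-\dim V(-X).
\]

\begin{definition}\label{def:general}
A tuple $(P_1,\dots,P_r)$ of distinct points is \emph{general for $V$} if, for all $k_1,\dots,k_r\ge0$, the dimension of $V(-\sum k_iP_i)$ is as small as possible. If $P$ is general for $V$, we write $c_V(m)=c_V(mP)$.
\end{definition}

The space in question is zero once some $k_i$ exceeds $j$, so the general tuples form a dense Zariski open set. Over this set the spaces $V(-\sum k_iP_i)$ form algebraic vector bundles. A subtuple of a general tuple is general, and $P_i$ is general for $V(-\sum_{l\ne i}k_lP_l)$. When finitely many systems or further open conditions are involved, ``general'' refers to all of them.

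Near a point $P$ we dehomogenize and regard the elements of $V$ as functions. Orders of vanishing are not affected by changing local coordinates or by multiplying $V$ by a nowhere vanishing function.

\begin{definition}
Let $P$ be general for $V$. We denote by $G_k(V)\subset\Sym^kT_P^*\PP^n$ the space of Taylor terms of degree $k$ at $P$ of the elements of $V(-kP)$, and we put $g_k(V)=\dim G_k(V)$.
\end{definition}

Thus $G_k(V)\cong V(-kP)/V(-(k+1)P)$, and
\begin{equation}\label{eq:sum}
c_V(m)=g_0(V)+g_1(V)+\cdots+g_{m-1}(V).
\end{equation}
The next lemma is the classical prolongation property of fundamental forms (compare \cite{GH,EKL}).

\begin{lemma}\label{lem:derivative}
Let $P$ be general for $V$ and let $k\ge1$. Let $Q\mapsto f_Q\in V(-kQ)$ be a holomorphic family defined near $P$, and let $\varphi$ be the term of degree $k$ of $f_P$ at $P$. Let $\dot f\in V$ be the derivative of the family at $P$ in the direction of a tangent vector $v$. Then $\dot f\in V(-(k-1)P)$, and its term of degree $k-1$ is $-\partial_v\varphi$. Consequently:
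\begin{itemize}
\item[(a)] $\partial_vG_k(V)\subset G_{k-1}(V)$ for every $v$;
\item[(b)] if $V(-mP)\ne0$, then $g_l(V)\ge1$ for $0\le l\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
In affine coordinates, $f_Q(Q+z)$ has no terms of degree less than $k$ in $z$. The same is then true of its derivative with respect to $Q$, which at $Q=P$ is
\[
\dot f(P+z)+(\partial_vf_P)(P+z).
\]
This gives the first assertion. Every element of $V(-kP)$ extends to such a family, so (a) follows. If $V(-mP)\ne0$, then $G_k(V)\ne0$ for some $k\ge m$, and repeated use of (a) gives (b).
\end{proof}

On a curve there is no unexpected behavior.

\begin{lemma}\label{lem:wronskian}
Let $U$ be a finite dimensional space of holomorphic functions on a connected open subset of $\CC$. For all $s$ outside a discrete set and all $k\ge0$, the functions in $U$ vanishing to order at least $k$ at $s$ form a space of dimension $\max\{0,\dim U-k\}$.
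\end{lemma}

\begin{proof}
The Wronskian of a basis of $U$ is not identically zero. The assertion holds at each point where it does not vanish.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A criterion for multiple base components}\label{sec:criterion}

We first show that a single small value of $g_k$ forces a multiple component.

\begin{proposition}\label{prop:leaf}
Let $P$ be general for $V$. Suppose that $V(-mP)\ne0$ and that $g_k(V)=1$ for some $k$ with $1\le k\le m-1$.
\begin{itemize}
\item[(a)] There is a nonzero $\lambda\in T_P^*\PP^n$ with $G_l(V)\subset\CC\lambda^l$ for all $l\ge k$. Equality holds for $k\le l\le m$.
\item[(b)] As $P$ varies, the hyperplanes $\ker\lambda$ form a holomorphic distribution, and the subspace $V(-mP)$ of $V$ is constant along every holomorphic arc tangent to it.
\item[(c)] There is an irreducible form $H$ with $H(P)=0$ such that $H^m$ divides every element of $V(-mP)$.
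\end{itemize}
\end{proposition}

\begin{proof}
(a) A nonzero form whose first partial derivatives span a space of dimension one is a power of a linear form. By Lemma \ref{lem:derivative}, the space $G_{k+1}(V)$ is nonzero and each of its nonzero elements has this property. Hence $G_k(V)=\CC\lambda^k$ for some $\lambda$. The same argument shows that $G_l(V)\subset\CC\lambda^l$ implies $G_{l+1}(V)\subset\CC\lambda^{l+1}$ whenever $l\ge1$. The equalities follow from Lemma \ref{lem:derivative}(b).

(b) The hypotheses hold at all general points, and the line $G_m(V)$ varies holomorphically, so $\ker\lambda$ does too. Let $Q\mapsto f_Q\in V(-mQ)$ be a holomorphic family and let $v\in\ker\lambda$. The term of degree $m$ of $f_P$ is a multiple of $\lambda^m$, so it is killed by $\partial_v$. Lemma \ref{lem:derivative} then gives $\dot f\in V(-mP)$. Thus along an arc tangent to the distribution, a frame of the bundle $V(-mQ)$ has its derivative in its own span. The span is therefore constant.

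(c) Choose holomorphic vector fields $v_1,\dots,v_{n-1}$ spanning the distribution near $P$. Composing their flows, starting at $P$, gives a germ of a smooth analytic hypersurface through $P$. By (b), every element of $V(-mP)$ has multiplicity at least $m$ at every point of this germ. The set of all points with this property is a proper Zariski closed subset of $\PP^n$. Hence it has an irreducible component of dimension $n-1$ through $P$. Let $H$ be its equation.
\end{proof}

We say that a form has an \emph{ordinary point of multiplicity $m$} at $P$ if it vanishes there to order exactly $m$ and the first partial derivatives of its term of degree $m$ have no common zero other than the origin. Part (b) of the next result contains Theorem \ref{intro:segre}.

\begin{theorem}\label{thm:bounds}
Let $V\subset[R]_j$ be any subspace, let $X=\sum m_iP_i$ be general, and suppose that $V(-X)\ne0$.
\begin{itemize}
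\item[(a)] We have $c_V(X)\ge\sum m_i$.
\item[(b)] If $c_V(X)<\sum(2m_i-1)$, then there are an index $i$ with $m_i\ge2$ and an irreducible form $H$ vanishing at $P_i$ such that $H^{m_i}$ divides every element of $V(-X)$.
\item[(c)] If some element of $V(-X)$ has an ordinary point of multiplicity $m_i$ at each $P_i$, then $c_V(X)\ge\sum(n(m_i-1)+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $V_i=V(-m_1P_1-\cdots-m_{i-1}P_{i-1})$. Then $P_i$ is general for $V_i$, the space $V_i(-m_iP_i)$ contains $V(-X)$, and by \eqref{eq:sum}
\begin{equation}\label{eq:steps}
c_V(X)=\sum_{i=1}^r\ \sum_{k=0}^{m_i-1}g_k(V_i).
\end{equation}
Every term is positive by Lemma \ref{lem:derivative}(b). This proves (a).

Under the hypothesis of (b), some term $g_k(V_i)$ with $1\le k\le m_i-1$ equals $1$. Now apply Proposition \ref{prop:leaf}(c) to $V_i$.

For (c), let $\varphi\in G_{m_i}(V_i)$ be the leading term at $P_i$ of the given element, and let $1\le k\le m_i-1$. All derivatives of $\varphi$ of order $m_i-k$ lie in $G_k(V_i)$. By Euler's formula, a common zero of these derivatives is also a common zero of the first derivatives. So the forms in $G_k(V_i)$ have no common zero in $\PP^{n-1}$, which forces $g_k(V_i)\ge n$. The claim follows from \eqref{eq:steps}.
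\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hyperplane arrangements and Poncelet systems}\label{sec:poncelet}

We now construct systems that attain the bound of Theorem \ref{thm:bounds}(c). Put
\[
M=\sum_{i=1}^r m_i\qquad\text{and}\qquad\nu(X)=\sum_{i=1}^r\big(n(m_i-1)+1\big),
\]
and note that $\nu(X)\le nM$.

Let $A\subset\CC$ be any set of $d$ numbers. For $a\in A$ let $\ell_a=x_0+ax_1+\cdots+a^nx_n$, and let $F=\prod_{a\in A}\ell_a$. For $\mu=(\mu_a)\in\CC^A$ we put
\[
f_\mu=\sum_{a\in A}\mu_a\,\frac{F}{\ell_a}.
\]
Since $\ell_a$ divides $f_\mu$ if and only if $\mu_a=0$, these forms make up a subspace $W_A\subset[R]_{d-1}$ of dimension $d$. When $n=2$, the lines $\ell_a=0$ are tangent to a conic, and the curves $f_\mu=0$ are the classical Poncelet curves through their points of intersection.

We identify a vector $P=(p_0,\dots,p_n)$ with the polynomial $P(t)=\sum p_kt^k$, so that $\ell_a(P)=P(a)$. For a rational function $\rho(t)$ without poles on $A$ we write $\langle\mu,\rho\rangle=\sum_a\mu_a\rho(a)$. Finally, let
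\[
E_m(P)=\{g/P^m:\ g\in\CC[t],\ \deg g\le n(m-1)\}.
\]
Then $E_1(P)\subset E_2(P)\subset\cdots$ and $\dim E_m(P)=n(m-1)+1$.

\begin{lemma}\label{lem:fractions}
If $F(P)\ne0$, then $f_\mu$ has multiplicity at least $m$ at $P$ if and only if $\langle\mu,E_m(P)\rangle=0$.
\end{lemma}

\begin{proof}
For small $Q\in\CC^{n+1}$ the geometric series gives
\begin{equation}\label{eq:taylor}
\frac{f_\mu}{F}(P+Q)=\sum_{a\in A}\frac{\mu_a}{P(a)+Q(a)}=\sum_{k\ge0}(-1)^k\Big\langle\mu,\frac{Q^k}{P^{k+1}}\Big\rangle.
\end{equation}
The $k$th powers of polynomials of degree at most $n$ span the same space as the $k$-fold products, namely all polynomials of degree at most $nk$. So the term of degree $k$ in \eqref{eq:taylor} vanishes identically if and only if $\langle\mu,E_{k+1}(P)\rangle=0$.
\end{proof}

\begin{proposition}\label{prop:poncelet}
For every $A$ and every general $X$ we have
\[
\dim W_A(-X)=\max\{0,\ d-\nu(X)\}.
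\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:fractions} gives the inequality $\ge$. By semicontinuity it suffices to find one choice of points giving equality. Take $P_i=(t-s_i)^n$ with distinct $s_i\notin A$. Then $E_{m_i}(P_i)$ is spanned by the functions $(t-s_i)^{-k}$ with $n\le k\le nm_i$. Hence $f_\mu$ has multiplicity at least $m_i$ at $P_i$ if and only if the function
\[
u_\mu(s)=\sum_{a\in A}\frac{\mu_a}{(a-s)^n}
\]
vanishes to order at least $n(m_i-1)+1$ at $s_i$. The functions $u_\mu$ form a space of dimension $d$. We obtain equality by choosing $s_1,\dots,s_r$ one after another according to Lemma \ref{lem:wronskian}.
\end{proof}

\begin{proposition}\label{prop:members}
Suppose that $d\ge nM+n+1$ and that $X$ is general.
\begin{itemize}
\item[(a)] The general element of $W_A(-X)$ has an ordinary point of multiplicity $m_i$ at each $P_i$.
\item[(b)] The base locus of $W_A(-X)$ has codimension at least two.
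\item[(c)] The rational map defined by $W_A(-X)$ has an image of dimension $n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Write $P=P_i$ and $m=m_i$. The polynomial $P$ has $n$ distinct roots $s_1,\dots,s_n$, none of them in $A$. The map $g/P^{m+1}\mapsto(g(s_1),\dots,g(s_n))$ identifies $E_{m+1}(P)/E_m(P)$ with $\CC^n$. So for $f_\mu\in W_A(-X)$ there is a unique $\alpha\in\CC^n$ with
\[
\langle\mu,g/P^{m+1}\rangle=\sum_{k=1}^n\alpha_k\,g(s_k)\qquad\text{whenever }\deg g\le nm.
\]
By \eqref{eq:taylor}, the term of degree $m$ of $f_\mu/F$ at $P$ is $\pm\sum_k\alpha_kQ(s_k)^m$. The $n$ linear functions $Q\mapsto Q(s_k)$ are coordinates on the tangent space $\CC^{n+1}/\CC P$. Thus the point is ordinary if no $\alpha_k$ is zero. The kernel of the linear map $f_\mu\mapsto\alpha$ is obtained by raising $m_i$ by one, and so has codimension $n$ by Proposition \ref{prop:poncelet}. The map is therefore onto $\CC^n$, and (a) follows.

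(b) The elements of $W_A(-X)$ divisible by $\ell_a$ form the space $\ell_a\cdot W_{A\setminus\{a\}}(-X)$. By Proposition \ref{prop:poncelet} this is a proper subspace, so $\ell_a=0$ is not a fixed component. It remains to see that there are only finitely many base points $Q$ with $F(Q)\ne0$. By Lemma \ref{lem:fractions} and linear algebra, for such a point the function $1/Q$ agrees on $A$ with a sum $\sum g_i/P_i^{m_i}$, where $\deg g_i\le n(m_i-1)$. Put $\Pi=\prod P_i^{m_i}$. The polynomial
\[
\Pi-Q\sum_{i=1}^r g_i\,\frac{\Pi}{P_i^{m_i}}
\]
has degree at most $nM<d$ and vanishes on $A$, so it is zero. Hence $Q$ divides $\Pi$, which leaves finitely many possibilities up to scalars.

(c) By Proposition \ref{prop:poncelet}, a further general double point imposes $n+1$ conditions on $W_A(-X)$. This says that the map is an immersion at that point.
\end{proof}

Recall the theorem of Bertini: if a linear system has no fixed component and the image of the associated map has dimension at least two, then its general member is reduced and irreducible. Thus the general member of $W_A(-X)$ is irreducible in the situation of Proposition \ref{prop:members}.

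%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The proofs of Theorems \ref{intro:plane} and \ref{intro:space}}\label{sec:proof}

A finite subset of $\PP^n$ is in \emph{linearly general position} if any $n+1$ or fewer of its points are linearly independent. The base locus of $W_A$ is far from having this property, but a quadratic substitution removes the difficulty.

\begin{lemma}\label{lem:lgp}
Let $d\ge3$, and let $\phi\colon\PP^n\to\PP^n$ be the finite morphism given by general quadrics $q_0,\dots,q_n$. There is a finite set $Z$ in linearly general position with $[I_Z]_{2d-2}=\phi^*W_A$.
\end{lemma}

\begin{proof}
Put $j=2d-2$ and $h_a=\phi^*\ell_a$. Any three of the $\ell_a$ are linearly independent, so any three of the $h_a$ are general quadrics. Therefore each quadric $h_a=0$ is smooth, each $Y_{ab}=\{h_a=h_b=0\}$ is a smooth complete intersection, and any three of the quadrics meet in codimension three. Let $Y$ be the union of the $Y_{ab}$.

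We claim that $[I_Y]_j=\phi^*W_A$. The inclusion $\supset$ is clear. Let $f\in[I_Y]_j$. On the smooth quadric $h_a=0$, the form $\prod_{b\ne a}h_b$ cuts out a reduced divisor on which $f$ vanishes. The quotient $f/\prod_{b\ne a}h_b$ is thus a regular function on that quadric, hence a constant $\mu_a$. Now $f-\phi^*f_\mu$ is divisible by every $h_a$ and has degree less than $2d$, so it is zero. This proves the claim.

\emph{Case 1}: Assume $n=2$. Then $Y$ is finite and we take $Z=Y$. A quadric can take arbitrary values at three distinct points $z_1,z_2,z_3$. Hence, for fixed indices, the requirements $z_k\in Y_{a_kb_k}$ for $k=1,2,3$ are six independent linear conditions on $(q_0,q_1,q_2)$. Collinear triples form a family of dimension five. So for general $\phi$ no three points of $Y$ are collinear.

\emph{Case 2}: Assume $n\ge3$. Each $Y_{ab}$ is a smooth complete intersection of two quadrics of positive dimension, so it is irreducible and lies in no hyperplane. We build $Z\subset Y$ one point at a time. If $[I_Z]_j\ne[I_Y]_j$, then some $f\in[I_Z]_j$ does not vanish on some $Y_{ab}$. We add a point of $Y_{ab}$ that is not a zero of $f$ and is not in the span of any $n$ or fewer of the earlier points. This lowers $\dim[I_Z]_j$, so the process ends with $[I_Z]_j=[I_Y]_j$.
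\end{proof}

Let us call a form \emph{good for $X$} if it is irreducible and has an ordinary point of multiplicity $m_i$ at each $P_i$. This is a Zariski open condition on pairs $(X,f)$ with $f\in[I_X]_j$.

\begin{theorem}\label{thm:existence}
Let $N\ge1$ and $\nu(X)\le c\le\sum\binom{m_i+n-1}{n}$. Then there are a finite set $Z\subset\PP^n$ in linearly general position and a degree $j$ such that, for general $X$,
\[
\dim[I_Z]_j=N+c,\qquad\dim[I_{Z+X}]_j=N,
\]
and the general element of $[I_{Z+X}]_j$ is good for $X$.
\end{theorem}

\begin{proof}
Take $d=nM+n+N$ and $j=2d-2$. Let $\phi$ and $Z_0$ be given by Lemma \ref{lem:lgp}, and put $V_0=[I_{Z_0}]_j=\phi^*W_A$. For general $X$, the map $\phi$ is a local isomorphism at each $P_i$ and the scheme $X'=\sum m_i\phi(P_i)$ is general. Hence $V_0(-X)=\phi^*(W_A(-X'))$, and Proposition \ref{prop:poncelet} gives
\[
c_{V_0}(X)=\nu(X),\qquad\dim V_0(-X)=d-\nu(X)\ge N.
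\]
Since $\phi$ is finite and surjective, the three properties in Proposition \ref{prop:members} pass to $V_0(-X)$. By Bertini's theorem, $V_0(-X)$ contains a form $f$ that is good for $X$.

Next we adjust the number of conditions. Remove the points of $Z_0$ one at a time, obtaining $Z_0\supset Z_1\supset\cdots\supset Z_s=\varnothing$, and put $V_k=[I_{Z_k}]_j$. At each step the dimension grows by at most one. So does the rank $c_{V_k}(X)$ of the restriction map to $X$. It is well known that a fat point scheme imposes independent conditions on all forms of degree $j\ge M-1$, so $c_{V_s}(X)=\sum\binom{m_i+n-1}{n}$. Therefore $c_{V_k}(X)=c$ for some $k$. The space $V_k(-X)$ contains $V_0(-X)$, so it contains $f$ and has dimension $N'\ge N$.

Finally we adjust the dimension. Consider pairs $(X,T)$, where $X$ is general for $V_k$ and $T$ is a tuple of $N'-N$ further points imposing independent conditions on $V_k(-X)$. Over the open set of such pairs, the spaces $V_k(-X-T)$ form a vector bundle of rank $N$. The pairs whose fiber contains a good form make up an open subset. This subset is not empty. Indeed, as $f$ is irreducible, the restriction of $V_k(-X)$ to the hypersurface $f=0$ has dimension $N'-1$, so we can choose a suitable $T$ on that hypersurface.

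It follows that a general $T$ has the required property with respect to a general $X$. For general $T$ the set $Z=Z_k\cup T$ is in linearly general position. Since $T$ also imposes independent conditions on $V_k$, we have $\dim[I_Z]_j=(N'+c)-(N'-N)=N+c$.
\end{proof}

To reach the remaining values of $c$ in the plane we use scrolls. For $-1\le a\le b$ let
\[
S_{a,b}=\{f(x)+y\,g(x):\ \deg f\le b,\ \deg g\le a\},
\]
where $g=0$ if $a=-1$. We call $V\subset[R]_j$, with $n=2$, a \emph{scroll system of type $(a,b)$} if, as a space of rational functions, $V=w\cdot S_{a,b}$ for some nonzero rational function $w$ and some algebraically independent rational functions $x,y$ on $\PP^2$.

\begin{lemma}\label{lem:scroll}
If $V$ is a scroll system of type $(a,b)$ and $X$ is general, then
\[
\dim V(-X)=\max\Big\{0,\ \ b+1-\sum m_i,\ \ a+b+2-\sum(2m_i-1)\Big\}.
\]
\end{lemma}

\begin{proof}
The functions $x,y$ are local coordinates at general points, so we may replace $V$ by $S_{a,b}$ and take the $P_i=(\xi_i,\eta_i)$ general in $\CC^2$. Write $f+yg=(f+\eta_ig)+(y-\eta_i)g$. This has multiplicity at least $m_i$ at $P_i$ if and only if it is divisible by $(x-\xi_i)^{m_i-1}$ and the quotient vanishes at $P_i$. Put $e=\sum(m_i-1)$. After dividing by $\prod(x-\xi_i)^{m_i-1}$ we are left with $r$ general simple points, imposed on a fixed space of dimension
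\[
\max\{0,b+1-e\}+\max\{0,a+1-e\}.
\]
Each general simple point lowers the dimension by one until it reaches zero. The formula follows.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{intro:plane} and \ref{intro:space}]
The upper bounds on $c$ hold because they equal the length of $X$. The lower bounds are the three parts of Theorem \ref{thm:bounds}. Theorem \ref{thm:existence} gives the existence statements in Theorem \ref{intro:space} and in Theorem \ref{intro:plane}(b).

For Theorem \ref{intro:plane}(a) it remains to treat $M\le c\le2M-r$. Put $a=c-M-1$, $b=N+M-1$ and $j=b+1$, so that $-1\le a\le b$. Let $Z$ consist of the point $[0:0:1]$ with multiplicity $j-1$, together with $j-a$ simple points of the line $x_2=0$, cut out on it by a binary form $h$. Then
\[
[I_Z]_j=x_2\cdot\CC[x_0,x_1]_b\ \oplus\ h\cdot\CC[x_0,x_1]_a.
\]
In the chart $x_0=1$, the functions $x=x_1$ and $y=h/x_2$ exhibit this as a scroll system of type $(a,b)$. Its dimension is $a+b+2=N+c$, and Lemma \ref{lem:scroll} gives $\dim[I_{Z+X}]_j=N$.
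\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The structure of systems that fail at a triple point}\label{sec:triple}

Throughout this section $n=2$. We begin by describing the effect of a single fat point.

\begin{lemma}\label{lem:onepoint}
Suppose that $c_V(3)\le5$. For every subspace $W\subset V$ there is an integer $k\ge0$ such that
\[
c_W(m)=\min\{2m-1,\ m+k,\ \dim W\}\qquad\text{for all }m\ge1.
\]
\end{lemma}

\begin{proof}
We may assume $W\ne0$. If $g_2(W)=3$, then Lemma \ref{lem:derivative}(a) gives $c_W(3)=6$, contradicting $c_W(3)\le c_V(3)$. So $G_2(W)$ is killed by a nonzero homogeneous differential operator $q$ of order two with constant coefficients. For $l\ge2$, the derivatives of order $l-2$ of any $\varphi\in G_l(W)$ lie in $G_2(W)$, so $q\varphi=0$. The operator $q$ maps the binary forms of degree $l$ onto those of degree $l-2$, and hence $g_l(W)\le2$.

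By Lemma \ref{lem:derivative}(b) and Proposition \ref{prop:leaf}(a), the sequence $g_0(W),g_1(W),\dots$ therefore consists of a single $1$, then some number $k\ge0$ of twos, then some number of ones, and then zeros. Its sum is $\dim W$. Now apply \eqref{eq:sum}.
\end{proof}

\begin{corollary}\label{cor:equality}
Suppose that $V(-X)$ is nonzero and has no multiple base curve, and that $m_1\ge3$. Then $c_V(X)=\sum(2m_i-1)$ if and only if $c_V(3)\le5$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:leaf}(c), every term of \eqref{eq:steps} with $k\ge1$ is at least $2$. If equality holds, then all these terms equal $2$, and in particular $c_V(3)=5$. Conversely, if $c_V(3)\le5$, then Lemma \ref{lem:onepoint} gives $c_V(X)\le\sum c_V(m_i)\le\sum(2m_i-1)$.
\end{proof}

For any $V$ we define
\[
e(V,X)=\max_{W\subset V}\Big(\dim W-\sum_{i=1}^rc_W(m_i)\Big),
\]
where $W$ runs over all subspaces, including $0$. Since $V(-X)\supset W(-X)$, we always have
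\begin{equation}\label{eq:easy}
\dim V(-X)\ge e(V,X).
\end{equation}
We will show that equality holds when $V=[I_Z]_j$ and $c_V(3)\le5$. The proof depends on the closure $Y_V$ of the image of the rational map defined by $V$. We say that $V\ne0$ is \emph{ruled} if $Y_V$ is a point, a curve, or a surface containing infinitely many lines.

\begin{lemma}\label{lem:ruled}
If $V=[I_Z]_j$ is ruled, then it is a scroll system.
\end{lemma}

\begin{proof}
Let $\pi\colon S\to\PP^2$ be a sequence of blow-ups, beginning with the points of $Z$, that resolves the rational map. Let $D$ be the moving part of $\pi^*V$. A section of $\mO_S(D)$, multiplied by an equation of the fixed part, is a form of degree $j$ with at least the multiplicities required by $Z$. Hence $V=H^0(S,\mO_S(D))$. The morphism $S\to Y_V$ factors through the normalization $Y'$ of $Y_V$, so also $V=H^0(Y',\mO(1))$.

If $Y_V$ is a point, then $V$ has type $(-1,0)$. If $Y_V$ is a curve, then $Y'=\PP^1$ by L\"uroth's theorem, and $V$ has type $(-1,b)$ for some $b$.

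Suppose that $Y_V$ is a surface. It has an irreducible one-parameter family of lines with exactly one line through a general point. For a plane we take a pencil. Otherwise any irreducible one-parameter family will do. Indeed, if two of its lines passed through a general point, then a general line would meet infinitely many of the others, hence all of them. The lines would then be concurrent or coplanar, and both are impossible.

Consequently $Y'$ is the image of a birational morphism from a ruled surface $\PP(\mathcal E)$ over a smooth curve, with $\mathcal E$ globally generated of rank two and $V=H^0(\mathcal E)$. The curve is dominated by $\PP^2$, so it is $\PP^1$, and $\mathcal E=\mO(a)\oplus\mO(b)$ with $0\le a\le b$. Thus $V$ has type $(a,b)$.
\end{proof}

For the other case we need the classical description of families of subspaces that move in only one direction (compare \cite[Section 2]{GH}). If $N(t)$ is a holomorphic family of subspaces of a fixed vector space, parametrized by a disc, let $N^+(t)$ be the span of the values and first derivatives at $t$ of its holomorphic sections.

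\begin{lemma}\label{lem:developable}
Suppose that $\dim N^+(t)\le\dim N(t)+1$ for all $t$. Then on some smaller disc
\[
N(t)=U+\big\langle\gamma(t),\gamma'(t),\dots,\gamma^{(k)}(t)\big\rangle
\]
for a constant subspace $U$, a holomorphic vector function $\gamma$, and some $k\ge-1$.
\end{lemma}

\begin{proof}
We use induction on $\dim N$, shrinking the disc so that all ranks are constant. If $N^+=N$, then $N$ is constant and we take $k=-1$. Otherwise differentiation gives a linear map from $N$ onto $N^+/N$, whose kernel $L$ has codimension one in $N$. Since $L^+\subset N$, the induction hypothesis applies to $L$. If $L$ is constant, take $U=L$, $k=0$, and for $\gamma$ any section of $N$ outside $L$. If not, then $N=L^+$, and we append one more derivative to the expression for $L$.
\end{proof}

\begin{proposition}\label{prop:nonruled}
Suppose that $V\ne0$ is not ruled and that $c_V(3)\le5$. Then $\dim W(-X)\le e(W,X)$ for every subspace $W\subset V$ and every general $X$.
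\end{proposition}

\begin{proof}
We use induction on $\dim W$, and we may assume that $W(-X)\ne0$. If a proper subspace $W_1\subset W$ contains $W(-X)$ for all general $X$ with the given multiplicities, then $W(-X)=W_1(-X)$ and we are done by induction. So we assume
\begin{equation}\label{eq:span}
\text{no proper subspace of $W$ contains $W(-X)$ for all general $X$.}
\end{equation}
It suffices to show that $c_W(X)=\sum c_W(m_i)$. Suppose not. Then for some $i$, writing $P=P_i$ and $m=m_i$, the fat point $mP$ imposes fewer than $c_W(m)$ conditions on
\[
W'=W(-m_1P_1-\cdots-m_{i-1}P_{i-1}).
\]
This holds for all general $(P_1,\dots,P_i)$, and $W'(-mP)\supset W(-X)$ is nonzero.

\emph{Step 1: a foliation that does not depend on the other points.} Near $P$, the map from $V$ to $2$-jets has constant rank at most $5$. Hence $V$ is killed by a differential operator $\mL$ of order at most two, with holomorphic coefficients that do not all vanish at any point. Because $Y_V$ is a surface, $V$ maps onto the $1$-jets near $P$, so the second order part of $\mL$ vanishes nowhere. We regard that part as a quadratic form $q$ on cotangent vectors.

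Since $c_W(m)\le2m-1$, we have $g_k(W')=1$ for some $1\le k\le m-1$. By Proposition \ref{prop:leaf}, $G_m(W')=\CC\lambda^m$, where the direction of $\lambda$ depends holomorphically on $(P_1,\dots,P_i)$. By Lemma \ref{lem:derivative}(a) we have $\lambda^2\in G_2(W')$, so $q(\lambda)=0$. For a fixed $P$ this leaves at most two directions. Hence, in a small product neighborhood of our tuple, the direction of $\lambda$ depends only on $P$.

Choose coordinates $(x,y)$ on a small bidisc around $P$ in which $\lambda$ is everywhere proportional to $dx$. Let $K_l(t)\subset W$ be the space of functions divisible by $(x-t)^l$ on the bidisc. Proposition \ref{prop:leaf}(b) shows that, throughout the neighborhood,
\begin{equation}\label{eq:leaf}
W'(-mP)=W'\cap K_m(t),\qquad\text{where }t=x(P).
\end{equation}

\emph{Step 2: the structure of the spaces $K_l(t)$.} Since $q(dx)=0$, we can write
\[
\mL=\alpha\,\partial_y^2+\beta\,\partial_x\partial_y+\delta\,\partial_x+\epsilon\,\partial_y+\zeta.
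\]
Suppose that $\beta$ and $\delta$ were both identically zero. Then the restrictions of the elements of $V$ to a disc $x=t$ would satisfy an ordinary differential equation of order two. Each such disc would be mapped into a line, and $V$ would be ruled. So, after shrinking the range of $t$, we may assume that $\beta$ and $\delta$ do not both vanish identically on any disc $x=t$. If $u=(x-t)v\in K_1(t)$, then $\mL u=0$ gives
\[
\beta\,\partial_yv+\delta\,v=0\qquad\text{on the disc }x=t.
\]
The solutions of this equation form a space of dimension at most one. Therefore $\dim K_1(t)/K_2(t)\le1$.

Let $N_l(t)\subset W^*$ be the annihilator of $K_l(t)$. For any fixed $y_0$, it is spanned by the functionals $u\mapsto(\partial_x^a\partial_y^bu)(t,y_0)$ with $a<l$ and $b\ge0$. After shrinking the range of $t$ again, $N_1,\dots,N_m$ are holomorphic families of constant dimension, and $N_{l+1}=N_l^+$. Lemma \ref{lem:developable} now gives
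\[
N_1(t)=U+\big\langle\gamma(t),\dots,\gamma^{(k)}(t)\big\rangle.
\]
By \eqref{eq:leaf}, the subspace $U$ annihilates $W'(-mP)$ for all tuples in a nonempty set that is open in the classical topology. These spaces form an algebraic vector bundle over the irreducible variety of general tuples, so $U$ annihilates all of them. Thus \eqref{eq:span} forces $U=0$. As $W\ne0$, we have $N_1\ne0$, so $k\ge0$ and
\[
N_m(t)=\big\langle\gamma(t),\dots,\gamma^{(k+m-1)}(t)\big\rangle.
\]

\emph{Step 3: reduction to one variable.} For $u\in W$ put $\hat u(t)=\langle\gamma(t),u\rangle$. If $\hat u=0$, then $u\in K_1(t)$ for all $t$, so $u=0$. Moreover, $u\in K_m(t)$ if and only if $\hat u$ vanishes to order at least $k+m$ at $t$.

Fix $P_1,\dots,P_{i-1}$ and apply Lemma \ref{lem:wronskian} to the functions $\hat u$ with $u\in W'$. For a suitable $t$, the nonzero space \eqref{eq:leaf} has codimension exactly $k+m$ in $W'$. On the other hand $K_m(t)\subset W(-mP)$, so $c_W(m)\le\dim N_m(t)\le k+m$. Thus $mP$ imposes at least $c_W(m)$ conditions on $W'$, contrary to the choice of $i$.
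\end{proof}

The following result contains Theorem \ref{intro:exact}.

\begin{theorem}\label{thm:exact}
Let $V=[I_Z]_j$ with $c_V(3)\le5$. Let $d_k$ be the largest dimension of a subspace $W\subset V$ with $c_W(m)\le m+k$ for all $m$. Then for every general $X$,
\[
\dim V(-X)=e(V,X)=\max\Big\{0,\ \max_{k\ge0}\Big(d_k-\sum_{i=1}^r\min\{2m_i-1,\,m_i+k\}\Big)\Big\}.
\]
\end{theorem}

\begin{proof}
We may assume $V\ne0$. If $V$ is not ruled, the first equality follows from \eqref{eq:easy} and Proposition \ref{prop:nonruled}. If $V$ is ruled, then $V=w\cdot S_{a,b}$ by Lemma \ref{lem:ruled}. The subspace $W=w\cdot S_{-1,b}$ has dimension $b+1$ and satisfies $c_W(m)\le m$, while $c_V(m)\le2m-1$. So each of the three numbers in Lemma \ref{lem:scroll} is at most $e(V,X)$, and again the first equality follows from \eqref{eq:easy}.

For the second equality, a subspace $W$ realizing $d_k$ has $c_W(m)\le\min\{2m-1,m+k\}$ by Lemma \ref{lem:onepoint}. This gives the inequality $\ge$. Conversely, suppose that $e(V,X)$ is positive and is attained at $W$, and let $k$ be given by Lemma \ref{lem:onepoint}. Then $\dim W\le d_k$. Since $c_W(m_i)<\dim W$, we have $c_W(m_i)=\min\{2m_i-1,m_i+k\}$ for every $i$. This gives the inequality $\le$.
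\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{sec:examples}

We first write out the simplest extremal configurations, and then show that our hypotheses cannot be dropped.

\begin{example}\label{ex:star}
Let $Z$ be the set of $\binom d2$ points where the lines
\[
x_0+ax_1+a^2x_2=0,\qquad a\in A=\{1,\dots,d\},
\]
meet in pairs. The argument in the second paragraph of the proof of Lemma \ref{lem:lgp}, with lines in place of quadrics, gives $[I_Z]_{d-1}=W_A$. By Proposition \ref{prop:poncelet},
\[
\dim[I_{Z+X}]_{d-1}=\max\Big\{0,\ d-\sum(2m_i-1)\Big\}
\]
for every general $X$. For $d=6$ we get $15$ points with an unexpected quintic having a general triple point. For $d=11$ we get $55$ points with an unexpected curve of degree $10$ having two general triple points. For $d=15$ and two general triple points, the system has dimension $5$ instead of $3$, and its general member is irreducible by Proposition \ref{prop:members}.
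\end{example}

\begin{remark}
Write $P(t)=(t-\sigma)(t-\tau)$. In the coordinates $(\sigma,\tau)$, the functions $1/\ell_a$ of Example \ref{ex:star} become $1/((a-\sigma)(a-\tau))$. They all satisfy the Euler--Poisson--Darboux equation
\[
(\sigma-\tau)\,u_{\sigma\tau}=u_\sigma-u_\tau,
\]
which is the operator $\mL$ of Section \ref{sec:triple} for this system.
\end{remark}

\begin{example}
The equality $\dim V(-X)=e(V,X)$ can fail when $c_V(3)=6$. Let $V$ be the space of all conics and let $X=2P_1+2P_2$. The double line gives $\dim V(-X)=1$. If $W\subset V$ has $c_W(2)=3$, then $\dim W-2c_W(2)\le0$. If $c_W(2)=2$, then $g_1(W)=1$, so $g_2(W)\le1$ by Proposition \ref{prop:leaf}(a) and $\dim W\le3$. If $c_W(2)\le1$, then $\dim W=c_W(2)$. Hence $e(V,X)=0$.
\end{example}

\begin{example}
Theorem \ref{intro:segre} fails in characteristic $2$. The cubics through the seven points of the Fano plane form a space of dimension $3$, and one of them is irreducible and singular at a given general point \cite[Example 2.4]{CHMN}. So a general double point imposes only two conditions, although there is no multiple curve.
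\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
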